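# The single-cell formula for nonlinearly elastic, periodic composites with rough microstructure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Schäffner proved that, near the rotations, the homogenized energy of a periodic elastic composite is given by a single-cell formula, provided the microstructure resembles a laminate on small scales. We remove this geometric hypothesis wherever the material is strongly quasiconvex and has small local mean oscillation. This covers corners, polycrystals and arbitrary measurable mixtures of low contrast, as well as continuous and VMO composites of any contrast. The corrector need not be Lipschitz. If the oscillation is small on all scales, the formula holds at every strain. The smallness cannot be omitted: for a planar checkerboard of two smooth, isotropic, strongly polyconvex phases, the formula fails at arbitrarily small strains.

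## 1 Introduction

### 1.1 Informal summary

Let $d\ge2$, $Q_k=(-\frac k2,\frac k2)^d$, and let $W(y,F)$ be a stored energy that is $Q_1$-periodic in $y$. Under standard growth conditions, Braides [B] and Müller [M] identified the effective energy density as
$$W_{\rm hom}(F)=\inf_{k\in\mathbb N}W^{(k)}(F),\qquad W^{(k)}(F)=\inf_{\phi\in W^{1,p}_{\rm per}(Q_k)}k^{-d}\int_{Q_k}W(y,F+\nabla\phi)\,dy .$$
Buckling can make $W_{\rm hom}$ smaller than $W^{(1)}$ [M]. Neukamm and Schäffner proved that the two agree near $SO(d)$, first for smooth or layered composites [NS1], then for piecewise constant ones such as touching $C^{1,\gamma}$ inclusions [NS2, Theorem 1.5]. They replace $W$, up to a null Lagrangian, by a convex function that matches it near $SO(d)$. This requires the strain of the corrector to be small everywhere. For linear systems, gradient bounds extend to Dini-regular composites [DX], but they fail in general at corners and for merely continuous coefficients.

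We treat such microstructures, in which a small load can produce large local strains.

- Theorem 1.4 extends [NS2, Theorem 1.5] to composites with an arbitrary closed *rough set*, possibly all of $\mathbb R^d$. Near that set we assume strong quasiconvexity and small mean oscillation.
- Theorem 1.5 also removes the smallness of the strain if the oscillation is small globally.
- Theorem 1.6 disproves the natural conjecture that strong polyconvexity of the phases suffices at any contrast. The stiff squares of a checkerboard are pushed together at a vertex and have to slip past each other.

The counterexamples in [M, BB, MN] concern finite strains, or degenerate or prestressed materials. Checkerboards with asymptotically rigid squares are studied in [DEK].

For the positive results we show that gradients of minimizers have small oscillation *relative to their size*, and that the energy is convex along the segment between two such maps. The relative excess is borrowed from Foss and Mingione [FM]; see also [BDHS]. Uniqueness through smallness in BMO goes back to John [J] and Kristensen and Taheri [KT]. The closest work is that of Campos Cordero and Kristensen [CK]. For homogeneous integrands with bounded Hessian and small Dirichlet data, they deduce uniqueness from the small mean oscillation of the gradients of all minimizers. Our use of commutators follows the method of [CFL].

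### 1.2 Results for nonlinear elasticity

Fix $\alpha\in(0,1]$ and $p\ge2$, and write $\langle F\rangle=(1+|F|^2)^{1/2}$. The class $\mathcal W^p_\alpha$ and the notion of regularity below are those of [NS2].

**Definition 1.1 (Stored energies).** $\mathcal W^p_\alpha$ consists of the Borel functions $W:\mathbb R^{d\times d}\to[0,\infty]$ such that

- (W1) $W(F)\ge\alpha|F|^p-1/\alpha$;
- (W2) $W(RF)=W(F)$ for $R\in SO(d)$;
- (W3) $W(\mathrm{Id})=0$ and $W\ge\alpha\operatorname{dist}^2(\cdot,SO(d))$;
- (W4) $W$ has $C^3$-norm less than $1/\alpha$ on the closed $\alpha$-neighbourhood of $SO(d)$.

$\mathcal Q^p_\alpha$ consists of the $W\in C^3(\mathbb R^{d\times d})$ that satisfy (W1) and

- (Q1) $|D^jW(F)|\le\alpha^{-1}\langle F\rangle^{p-j}$ for $0\le j\le3$;
- (Q2) $\int_{Q_1}W(F+\nabla\psi)-W(F)\ge\alpha\int_{Q_1}\langle F\rangle^{p-2}|\nabla\psi|^2+|\nabla\psi|^p$ for all $F$ and $\psi\in C_c^\infty(Q_1)$.

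A measurable density $W(y,F)$ is *of class* $\mathcal F$ if $W(y,\cdot)\in\mathcal F$ for a.e. $y$.

For example, $|F|^p+\varepsilon|F|^2-c_1\det F-c_2$ lies in both classes for some $\alpha$ if $p>d$ is even, $\varepsilon>0$ is small, and $c_1,c_2$ make it vanish to second order at $\mathrm{Id}$.

**Definition 1.2 (Rough set).** A density is *$(E,s)$-regular*, with $E<\infty$ and $0<s\le1$, if the following holds. It is independent of $y$ on each member of an a.e. partition $\{D_\ell\}_{\ell\in\mathbb Z}$ of $\mathbb R^d$ into open sets, and for every $x$ there is a partition $\{D'_\ell\}$ into consecutive parallel slabs with
$$\textstyle\sum_\ell|(D_\ell\triangle D'_\ell)\cap B_r(x)|\le E^2r^{2s}|B_r|\qquad(0<r\le1).$$
The *rough set* $\Sigma(W)$ consists of the points that have no neighbourhood on which $W$ agrees with an $(E,s)$-regular density of the same class, for some $E,s$.

**Definition 1.3 (Mean oscillation).** With the second supremum taken over cubes, set
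$$\mathrm d(W,W')=\sup_F\frac{|W(F)-W'(F)|}{\langle F\rangle^p},\qquad \operatorname{osc}(W,A)=\sup_{Q\subset A}\frac1{|Q|^2}\int_Q\int_Q\mathrm d\big(W(y,\cdot),W(z,\cdot)\big)\,dy\,dz .$$

**Theorem 1.4 (Small strains).** *Let $p\ge d$. There is $\eta=\eta(\alpha,d,p)>0$ with the following property. Let $W$ be periodic and of class $\mathcal W^p_\alpha$. Suppose that each point of $\Sigma(W)$ has a neighbourhood $A$ on which $W$ is of class $\mathcal Q^p_\alpha$ and $\operatorname{osc}(W,A)\le\eta$. Then there are $\rho,c>0$ such that, on $\{\operatorname{dist}(F,SO(d))<\rho\}$:*

*(a) $W_{\rm hom}(F)=W^{(1)}(F)$.*

*(b) For each $k$, the problem $W^{(k)}(F)$ has exactly one minimizer of mean zero. This corrector $\phi(F)$ does not depend on $k$ and solves $\operatorname{div}DW(y,F+\nabla\phi)=0$.*

*(c) $W_{\rm hom}$ is $C^2$, $DW_{\rm hom}(F)=\int_{Q_1}DW(y,F+\nabla\phi(F))$, and*
$$D^2W_{\rm hom}(F)[G,G]=\inf_{\psi\in C^\infty_{\rm per}(Q_1)}\int_{Q_1}D^2W(y,F+\nabla\phi(F))[G+\nabla\psi,G+\nabla\psi].$$

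*(d) $D^2W_{\rm hom}(F)[a\otimes b,a\otimes b]\ge c|a|^2|b|^2$.*

*Given a periodic open set containing $\Sigma(W)$, one can choose $\rho$ so that $\nabla\phi(F)$ is bounded outside it.*

Under the hypotheses of [NS2, Theorem 1.5], $\Sigma(W)$ is empty and the additional assumption is void. The assumption also holds, for every $\alpha$, if $y\mapsto W(y,\cdot)\in(\mathcal Q^p_\alpha,\mathrm d)$ is continuous or has vanishing mean oscillation. No Dini condition is needed.

**Theorem 1.5 (All strains).** *Let $p\ge2$. There is $\eta=\eta(\alpha,d,p)>0$ such that (a)–(d) hold on all of $\mathbb R^{d\times d}$ for every periodic $W$ of class $\mathcal Q^p_\alpha$ with $\operatorname{osc}(W,\mathbb R^d)\le\eta$.*

This applies to every measurable periodic arrangement of phases in $\mathcal Q^p_\alpha$ whose mutual distances are at most $\eta$.

**Theorem 1.6 (Failure for a checkerboard).** *Let $d=p=2$ and $D=\{|y_1|+|y_2|<\frac12\}+\mathbb Z^2$. There are $\alpha,\lambda\in(0,1)$ and a smooth, isotropic, strongly polyconvex $W_*\in\mathcal W^2_\alpha\cap\mathcal Q^2_\alpha$ such that the density*
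$$W(y,F)=a(y)W_*(F),\qquad a=1\text{ on }D,\quad a=\lambda^2\text{ elsewhere},$$
*satisfies $W_{\rm hom}(F_j)<W^{(1)}(F_j)$ along a sequence of diagonal matrices $F_j\to\mathrm{Id}$.*

**Remark.** For the same $W_*$ and the same checkerboard with contrast close to one, Theorem 1.5 gives $W_{\rm hom}=W^{(1)}$ everywhere. We do not determine the critical contrast, and we prove Theorem 1.6 only in the plane. Note also that (Q1) excludes blow-up as $\det F\to0$ near the rough set.

### 1.3 Reduction to a quasiconvex lower bound

Let $p\ge d$. Put $h(F)=\frac\alpha4(|F|-R)_+^p$, where $R\ge\sqrt d+1$ and $\alpha^2R^p\ge2$. If $W\in\mathcal W^p_\alpha$, then $h\le W/2$, so $W-h\in\mathcal W^p_{\alpha/2}$. We apply the convex lower bound of [NS1], which builds on [FT, CDKM], to $W-h$ and subtract an affine function.

**Lemma 1.7 ([NS2, Lemma 1.8 and proof of Lemma 2.1]).** *There are $\beta,\delta,\mu>0$, depending only on $\alpha,d,p$, such that the following holds with $N(F)=\mu(\det F-1-\operatorname{tr}(F-\mathrm{Id}))$. To each $W\in\mathcal W^p_\alpha$ one can assign $V\in C^3$ with*
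$$\beta\le D^2V\le\beta^{-1},\qquad|D^3V|\le\beta^{-1},\qquad V+h\le W+N,$$
*and with $V=W+N$ and $h=0$ on $\{|F-\mathrm{Id}|<\delta\}$.*

Let $W$ be periodic of class $\mathcal W^p_\alpha$, and of class $\mathcal Q^p_\alpha$ on a periodic open set $\Omega\supset\Sigma(W)$. Apply the lemma at each $y$ and define
$$U=W+N\quad\text{for }y\in\Omega,\qquad U=V+h\quad\text{for }y\notin\Omega.\tag{1.1}$$
Only countably many phases occur outside $\Omega$, so $U$ is measurable. It is quasiconvex and $C^1$ in $F$. On $\Omega$ it is of class $\mathcal Q^p_{\alpha'}$, with $\alpha'=\alpha'(\alpha,d,p)$. With $\Phi(H)=|H|^2+|H|^p$ we have
$$V+h\le U\le W+N,\qquad U(y,\mathrm{Id}+H)\simeq\Phi(H),\qquad|DU(y,\mathrm{Id}+H)|\lesssim|H|+|H|^{p-1}.\tag{1.2}$$
Let $U_A(y,H)=U(y,A+H)-U(y,A)-DU(y,A):H$. The convexity of $V$, and (1.2) with Young's inequality, give respectively
$$U_A(y,H)\simeq\Phi(H)\ \text{ if }|A-\mathrm{Id}|\le\tfrac\delta2,\qquad U_A(y,H)\ge c\Phi(H)-C\Phi(A-\mathrm{Id})\ \text{ for all }A.\tag{1.3}$$

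### 1.4 Estimates for local minimizers

Write $(f)_Q$ for the mean of $f$ on $Q$, and define
$$\operatorname{Exc}(u,Q)=\frac1{|Q|}\int_Q\Phi\Big(\frac{\nabla u-(\nabla u)_Q}{\langle(\nabla u)_Q\rangle}\Big).$$

**Proposition 1.8 (The excess stays small).** *For each $\varepsilon>0$ there is $\eta=\eta(\varepsilon,\alpha,d,p)>0$ with the following property. Let $U$ be of class $\mathcal Q^p_\alpha$ on $2Q$, let $u$ be a local minimizer there, and let $\operatorname{osc}(U,2Q)\le\eta$ and $\operatorname{Exc}(u,2Q)\le\eta$. Then $\operatorname{Exc}(u,Q')\le\varepsilon$ for all cubes $Q'\subset Q$.*

For two maps $u_0,u_1$, and for $\vartheta(t)=1$ or $\vartheta(t)=2(1-t)$, set
$$\mathbb A=\int_0^1D^2U\big(y,(1-t)\nabla u_0+t\nabla u_1\big)\vartheta(t)\,dt,\qquad w=(1+|\nabla u_0|^2+|\nabla u_1|^2)^{\frac{p-2}2}.\tag{1.4}$$
Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^d;\mathbb R^{d\times d})$ onto the divergence-free fields.

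**Proposition 1.9 (Gårding inequality).** *For each $\nu>0$ there are $\varepsilon,c,C>0$, depending only on $\nu,\alpha,d,p$, with the following property. Let $U$ be of class $\mathcal Q^p_\alpha$ on $Q$ with $\operatorname{osc}(U,Q)\le\varepsilon$, and let $u_0,u_1$ have excess at most $\varepsilon$ on all subcubes. Then $|\mathbb A|\le Cw$, $w$ is an $A_2$ weight on $Q$, and $\|w\|_{\underline L^{2d}(Q)}\le C(w)_Q$. Moreover, every $H\in L^2(Q,w)$, extended by zero, satisfies*
$$\int_Q\mathbb AH:H\ge c\int_Qw|H|^2-C\int_Zw|\Pi H|^2,$$
*where $Z\subset Q$ is the set on which the inequality of quadratic forms $\mathbb A\ge\nu w$ fails.*

**Proposition 1.10 (Lipschitz estimate).** *Let $U$ be given by (1.1), and let $W$ agree on $2Q$ with an $(E,s)$-regular density. There are $\gamma,C>0$ such that every local minimizer $u$ of $U$ in $2Q$ with $\int_{2Q}\Phi(\nabla u-\mathrm{Id})\le\gamma$ satisfies*
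$$\|\nabla u-\mathrm{Id}\|^2_{L^\infty(Q)}\le C\int_{2Q}\Phi(\nabla u-\mathrm{Id}).$$

### 1.5 Notation

Cubes are open and parallel to the axes. Concentric dilations are written $tQ$ and $tB$. We use $\|f\|_{\underline L^q(A)}=(|f|^q)_A^{1/q}$ and
$$\|\operatorname{div}f\|_{\underline H^{-1}(B)}=\sup\{(f:\nabla\psi)_B:\ \psi\in H^1_0(B),\ \|\nabla\psi\|_{\underline L^2(B)}\le1\}.$$
A *local minimizer* in $A$ minimizes the energy under variations in $W^{1,p}_0(A)$. A *$k$-cell minimizer* is a map $Fx+\phi$ with $\phi$ optimal in the $k$-cell problem. For coercive quasiconvex densities of $p$-growth it exists [AF]. Unless stated otherwise, $\lesssim$ and $\simeq$ hide constants depending on $\alpha,d,p$.

We use two standard facts. By Jensen's inequality, for any matrix $G$,
$$\big(\Phi((\nabla u-G)/\langle G\rangle)\big)_Q\le t\le\tfrac14\quad\Longrightarrow\quad\operatorname{Exc}(u,Q)\lesssim t.\tag{1.5}$$
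By [G, Chapter 6], there is $q=q(\alpha,d,p)>p$ such that local minimizers for densities of class $\mathcal Q^p_\alpha$ satisfy
$$\|\langle\nabla u\rangle\|_{\underline L^q(\frac12Q)}\lesssim\|\langle\nabla u\rangle\|_{\underline L^p(Q)}.\tag{1.6}$$

## 2 Proofs of the single-cell formula

Parts (c) and (d) rest on the following lemma, proved in the appendix.

**Lemma 2.1.** *Let $U$ be periodic and $C^1$ in $F$, with $|DU|\le C\langle F\rangle^{p-1}$. For $F$ in an open set $\mathcal O$, let $u_F$ be a one-cell minimizer. For all $F_0,F_1\in\mathcal O$, assume that $U(y,\cdot)$ is $C^2$ near the segment $[\nabla u_{F_0}(y),\nabla u_{F_1}(y)]$ for a.e. $y$, and that the quantities (1.4) with $\vartheta=1$ satisfy the following.*

- *$|\mathbb A|\le Cw$, $w$ is locally an $A_2$ weight, and $\|w\|_{L^{2d}(Q_1)}$ is locally bounded in $(F_0,F_1)$.*
- *For all $k$ and all $\psi\in H^1_{\rm per}(Q_k)$ with $\nabla\psi\in L^2(Q_k,w)$,*
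$$\int_{Q_k}\mathbb A\nabla\psi:\nabla\psi\ge c\int_{Q_k}w|\nabla\psi|^2.\tag{2.1}$$

*Then (c) and (d) hold in $\mathcal O$ with $U,U^{(1)}$ in place of $W,W_{\rm hom}$.*

### 2.1 All strains, proof of Theorem 1.5

Here $U=W$, and $\varepsilon$ is given by Proposition 1.9 with $\nu=1$.

**Step 1. Every $k$-cell minimizer $u=Fx+\phi$ has excess at most $\varepsilon$ on every cube.**

The map $u$ is a local minimizer in each cube of side $k$. Comparison with $Fx$ and (1.6) give $\|\langle\nabla u\rangle\|_{\underline L^q(Q_k)}\lesssim\langle F\rangle$. Choose $z$ such that $\mathrm d(y)=\mathrm d(W(y,\cdot),W(z,\cdot))$ has mean at most $\eta$ on $Q_k$. Since (Q2) extends to periodic test functions, minimality and Hölder's inequality yield
$$\alpha\langle F\rangle^p\operatorname{Exc}(u,Q_k)\le\big(W(z,\nabla u)-W(z,F)\big)_{Q_k}\le\big(\mathrm d\,(\langle\nabla u\rangle^p+\langle F\rangle^p)\big)_{Q_k}\lesssim\eta^{1-p/q}\langle F\rangle^p .$$
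The same holds on all translates of $Q_k$. For small $\eta$, Proposition 1.8 covers cubes of side at most $k/2$. Periodicity and (1.5) cover the larger ones.

**Step 2. Conclusion.**

Let $u_0,u_1$ be $k$-cell minimizers, possibly for different matrices, and let $\psi$ be as in (2.1). Then $\psi\in L^2_{\rm loc}(w)$, because $\psi\in L^{2d/(d-1)}_{\rm loc}$ and $w\in L^d_{\rm loc}$. Apply Proposition 1.9 to $H=\nabla(\chi_L\psi)$, where $\chi_L$ cuts off between $Q_L$ and $Q_{L+1}$. As $\Pi H=0$, dividing by $L^d$ and letting $L\to\infty$ gives (2.1).

If both minimizers belong to the same $F$, then $\operatorname{div}\mathbb A\nabla(u_1-u_0)=0$, so $u_1-u_0$ is constant. The corrector is thus unique. Hence it is invariant under integer translations, which proves (a) and (b). Lemma 2.1 gives (c) and (d). ∎

### 2.2 Small strains, proof of Theorem 1.4

By (W2) it suffices to consider $|F-\mathrm{Id}|<\rho$. Cover $\mathbb R^d$ by the integer translates of finitely many cubes of side less than $\frac12$, such that each cube $Q^i$ of the cover has one of two types:

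- (R) $W$ agrees on $2Q^i$ with a regular density;
- (S) $W$ is of class $\mathcal Q^p_\alpha$ on $2Q^i$, $\operatorname{osc}(W,2Q^i)\le\eta$, and $2Q^i$ lies in the prescribed neighbourhood of $\Sigma(W)$.

Let $\Omega$ be the union of the cubes $2Q^i$ of type (S), and define $U$ by (1.1). Choose a periodic family $\zeta_i\in C_c^\infty(Q^i)$ with $\sum\zeta_i^2=1$. Let $M$ bound the overlap of the cubes $2Q^i$. We call $u$ *tame on $Q^i$* if it is a local minimizer of $U$ in $2Q^i$ and $\int_{2Q^i}\Phi(\nabla u-\mathrm{Id})\le\gamma$.

**Step 1. Local convexity between tame maps.**

We claim that there are $\eta,c>0$, depending only on $\alpha,d,p$, such that for each $\theta>0$ the following holds if $\gamma$ is small. For $u_0,u_1$ tame on $Q^i$ and $\nabla\psi\in L^2(Q^i,w)$,
$$\int\zeta_i^2\,\mathbb A\nabla\psi:\nabla\psi\ge c\int\zeta_i^2w|\nabla\psi|^2-\theta\int_{Q^i}|\nabla\psi|^2.\tag{2.2}$$

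Wherever both gradients lie within $\delta/2$ of $\mathrm{Id}$, we have $\mathbb A\ge\beta\ge\nu w$ with $\nu=\nu(\alpha,d,p)$. On a cube of type (R) this is the case a.e., by Proposition 1.10.

On a cube of type (S), (1.5) and Proposition 1.8 allow us to apply Proposition 1.9 with this $\nu$. This fixes $\eta$. We have $|Z|\lesssim\gamma$ and $(w)_{Q^i}\lesssim1$. For $H=\zeta_i\nabla\psi$,
$$\Pi H=-\Pi\big((\psi-(\psi)_{Q^i})\otimes\nabla\zeta_i\big).$$
Since $\Pi$ is bounded on $L^r$ for $r=\frac{2d}{d-1}$, Sobolev's inequality gives
$$\int_Zw|\Pi H|^2\le|Z|^{\frac1{2d}}\|w\|_{L^{2d}(Q^i)}\|\Pi H\|_{L^r}^2\le C_i\gamma^{\frac1{2d}}\int_{Q^i}|\nabla\psi|^2 .$$
There are finitely many constants $C_i$, so (2.2) follows.

**Step 2. Uniqueness for $U$.**

Let $u_0$ be a one-cell and $u_1$ a $k$-cell minimizer of $U$ for $F$, and let $\psi=u_1-u_0$. By (1.2), $\int_{Q_1}\Phi(\nabla u_0-\mathrm{Id})\lesssim\rho^2$. For small $\rho$, $u_0$ is therefore tame on every cube. We claim that, for all $i$,
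$$\int\zeta_i^2\,U_{\nabla u_0}(y,\nabla\psi)\ge c'\int\zeta_i^2\Phi(\nabla\psi)-\theta\int_{2Q^i}\Phi(\nabla\psi),\qquad c'=c'(\alpha,d,p)>0.\tag{2.3}$$

If $u_1$ is tame on $Q^i$, this follows from Taylor's formula, (2.2) with $\vartheta=2(1-t)$, and $w|\nabla\psi|^2\gtrsim\Phi(\nabla\psi)$.

Otherwise $\int_{2Q^i}\Phi(\nabla\psi)\gtrsim\gamma$. We then use the second estimate in (1.3). Its error $C\rho^2$ is absorbed by the last term of (2.3) once $\rho^2\ll\theta\gamma$.

Take $\theta=\min\{c,c'\}/(2M)$ and sum over one period. The Euler–Lagrange equation of $u_0$ gives
$$0\ge\int_{Q_k}U(y,\nabla u_1)-U(y,\nabla u_0)=\int_{Q_k}U_{\nabla u_0}(y,\nabla\psi)\ge\frac{c'}2\int_{Q_k}\Phi(\nabla\psi).$$
Hence $u_0$ is the only $k$-cell minimizer, up to constants.

**Step 3. Return to $W$.**

The complement of $\Omega$ is covered by cubes of type (R), on which $|\nabla u_0-\mathrm{Id}|\le\delta/2$. This proves the last assertion of the theorem. It also shows that, for a.e. $y$, $U(y,\cdot)=W(y,\cdot)+N$ near $\nabla u_0(y)$.

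Since $p\ge d$, we have $(N(F+\nabla\phi))_{Q_k}=N(F)$ for all $\phi\in W^{1,p}_{\rm per}(Q_k)$. Together with $U\le W+N$, this gives $W^{(k)}=U^{(1)}-N$, and every minimizer for $W$ is one for $U$. Thus (a) and (b) hold.

Summing (2.2) gives (2.1) for any two one-cell minimizers with matrices near $\mathrm{Id}$. Lemma 2.1 yields (c) and (d) for $U$. They pass to $W$ by differentiating the identity $\int_{Q_1}N(\nabla u_0+t(G+\nabla\psi))=N(F+tG)$ in $t$, and because $N$ is affine along rank-one lines. ∎

## 3 Estimates for local minimizers

Let $U,U'\in\mathcal Q^p_\alpha$. Interpolation between $C^0$ and $C^3$ on the ball of radius $\langle F\rangle/2$ about $F$ gives
$$|D^jU(F)-D^jU'(F)|\lesssim\mathrm d(U,U')^{1/3}\langle F\rangle^{p-j}\qquad(j=1,2).\tag{3.1}$$
Moreover, (Q2) implies the Legendre–Hadamard condition
$$D^2U(F)[a\otimes b,a\otimes b]\ge2\alpha\langle F\rangle^{p-2}|a|^2|b|^2.\tag{3.2}$$

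### 3.1 Smallness of the excess, proof of Proposition 1.8

We adapt the blow-up argument of Evans [E]. We claim that there are $\tau\in(0,\frac18)$ and $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$ and every local minimizer in a cube $Q$,
$$\operatorname{osc}(U,Q)\le e^{-1/\varepsilon},\quad\operatorname{Exc}(u,Q)\le\varepsilon^2\qquad\Longrightarrow\qquad\operatorname{Exc}(u,\tau Q)\le\varepsilon^2.\tag{3.3}$$
This implies the proposition. Start from the translate of $Q$ concentric with $Q'$ and iterate (3.3) with a sufficiently small $\varepsilon$. Use (1.5) for the initial cube and for intermediate sizes.

To prove (3.3), assume $Q=Q_1$ and $(u)_Q=0$. Put $F=(\nabla u)_Q$, $m=\langle F\rangle$ and $\eta=e^{-1/\varepsilon}$. Choose $U^0=U(z,\cdot)$ with $\int_Q\mathrm d(U(y,\cdot),U^0)\,dy\le\eta$.

**Step 1. Caccioppoli inequality.**

Let $\ell$ be affine with $|\ell(0)|+|\nabla\ell-F|\le m/2$, and let $v=(u-\ell)/m$. The function $f(H)=m^{-p}U^0_{\nabla\ell}(mH)$ satisfies $|f|\lesssim\Phi$, and $\int f(\nabla\psi)\gtrsim\int\Phi(\nabla\psi)$ for $\psi\in W_0^{1,p}$.

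Let $\chi$ cut off between $Q_s$ and $Q_t$, where $\tau\le s<t\le2\tau$. By (1.6), $\|v\|_{W^{1,q}(Q_{1/2})}\lesssim1$. Compare $u$ with $u-m\chi v$ and replace $U$ by $U^0$ using Hölder's inequality. This gives
$$\int_{Q_t}f(\nabla v)\le\int_{Q_t}f\big(\nabla((1-\chi)v)\big)+C(t-s)^{-p}\eta^{1-p/q}.$$
Since $\chi v=v$ on $Q_s$, it follows that
$$\int_{Q_s}\Phi(\nabla v)\lesssim\int_{Q_t}f(\nabla(\chi v))\lesssim\int_{Q_t\setminus Q_s}\Big(\Phi(\nabla v)+\Phi\big(\tfrac v{t-s}\big)\Big)+(t-s)^{-p}\eta^{1-p/q}.$$
Hole filling and iteration [G, Lemma 6.1] yield
$$(\Phi(\nabla v))_{Q_\tau}\le C\,(\Phi(v/\tau))_{Q_{2\tau}}+C_\tau\eta^{1-p/q}.\tag{3.4}$$

**Step 2. Blow-up.**

Suppose that (3.3) fails for $U_n,u_n$ with $\varepsilon_n\to0$. Let $v_n=(u_n-F_nx)/(m_n\varepsilon_n)$. Then $v_n$ is bounded in $H^1$, and $\varepsilon_n^{1-2/p}v_n$ is bounded in $W^{1,p}$. Along a subsequence, $v_n\rightharpoonup v$ in $H^1$ and $m_n^{2-p}D^2U_n^0(F_n)\to\mathbb L$. If $p>2$, compactness also gives $\varepsilon_n^{1-2/p}v_n\to0$ in $L^p$. By (Q1),
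$$|DU^0(F+mH)-DU^0(F)-mD^2U^0(F)H|\lesssim m^{p-1}\Phi(H).$$
Divide the Euler–Lagrange equation of $u_n$ by $m_n^{p-1}\varepsilon_n$. The last estimate and (3.1) show that $\operatorname{div}\mathbb L\nabla v=0$.

By (3.2) and interior regularity, the first-order Taylor polynomial $\ell$ of $v$ at $0$ satisfies $|v-\ell|\lesssim\tau^2$ on $Q_{2\tau}$. We apply (3.4) with the affine map $F_nx+m_n\varepsilon_n\ell$ and use (1.5):
$$\limsup_n\varepsilon_n^{-2}\operatorname{Exc}(u_n,Q_\tau)\lesssim\tau^{-2}(|v-\ell|^2)_{Q_{2\tau}}\lesssim\tau^2 .$$
For small $\tau=\tau(\alpha,d,p)$ this is a contradiction. ∎

### 3.2 The Gårding inequality, proof of Proposition 1.9

We use the following facts about BMO.

1. If on each cube a function is within $t$ of some constant outside a quarter of the cube, then its BMO seminorm is at most $C(d)t$ [S].
2. The commutator satisfies $\|[b,\Pi]\|_{L^2\to L^2}\le C[b]_{\rm BMO}$ [CRW].
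3. If $[b]_{\rm BMO}$ is small, then $e^{2b}$ is an $A_2$ weight and satisfies a reverse Hölder inequality with exponent $2d$, by the John–Nirenberg inequality. Moreover, $\|e^b\Pi e^{-b}-\Pi\|_{L^2\to L^2}\le C[b]_{\rm BMO}$. This is Schwarz's lemma for $z\mapsto e^{zb}\Pi e^{-zb}$, which is bounded for $|z|[b]_{\rm BMO}\le c$ by the weighted Calderón–Zygmund estimate; cf. [CRW].

**Step 1. $\log w$ and $\tilde{\mathbb A}=\mathbb A/w$ are small in BMO.**

For matrices $G_0,G_1$, let $G_t=(1-t)G_0+tG_1$ and $m^2=1+|G_0|^2+|G_1|^2$. If $\langle G_t\rangle\le\kappa m$ for some $t\in[0,1]$ and $\kappa\le\frac18$, then $|G_1-G_0|\ge m/2$. Hence
$$|\{t\in[0,1]:\langle G_t\rangle\le\kappa m\}|\le4\kappa.\tag{3.5}$$
We may decrease $\nu$, since this shrinks $Z$. By (Q1), (3.2) and (3.5), $\tilde{\mathbb A}$ then takes values in the compact set $K$ of symmetric tensors of norm at most $1/\nu$ with Legendre–Hadamard constant at least $\nu$.

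Given $Q'\subset Q$, take $G_j=(\nabla u_j)_{Q'}$. For a suitable $z$, Chebyshev's inequality gives
$$\mathrm d(U(y,\cdot),U(z,\cdot))\le\varepsilon^{1/2},\qquad|\nabla u_j(y)-G_j|\le\varepsilon^{1/4}m$$
outside a set of measure $3\varepsilon^{1/2}|Q'|$. At such points $y$, both $\log w$ and $\tilde{\mathbb A}$ differ by $O(\varepsilon^{1/8})$ from the constants formed with $z,G_0,G_1$. For $\tilde{\mathbb A}$, use (3.1), discard the values of $t$ in (3.5) with $\kappa=\varepsilon^{1/8}$, and use the bound on $D^3U$ for the others.

By fact 1, both seminorms are $O(\varepsilon^{1/8})$. This remains true after extension to $\mathbb R^d$ by reflections. The assertions on $w$ follow from fact 3.

**Step 2. Freezing the values of $\tilde{\mathbb A}$.**

Choose finitely many Lipschitz functions $\theta_j$ on $K$ with $\sum\theta_j^2=1$ and supports of diameter at most $\nu/8$. Pick $\mathbb A_j\in\operatorname{supp}\theta_j$, with $\mathbb A_j\ge\nu$ whenever possible. For $g=\sqrt wH$ and $g_j=\theta_j(\tilde{\mathbb A})g$,
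$$\int\mathbb AH:H\ge\sum_j\int\mathbb A_jg_j:g_j-\frac\nu8\|g\|_2^2 .$$
If $\mathbb A_j\ge\nu$, the $j$th term is at least $\nu\|g_j\|_2^2$. Otherwise $g_j$ vanishes outside $Z$, and by Plancherel's theorem the term is at least $\frac34\nu\|g_j\|_2^2-C\|\Pi g_j\|_2^2$.

Facts 2 and 3 give $\|\Pi g_j-\theta_j(\tilde{\mathbb A})\sqrt w\,\Pi H\|_2\le C\varepsilon^{1/8}\|g\|_2$. In the second case, therefore,
$$\|\Pi g_j\|_2^2=\int_Zg_j:\Pi g_j\le\|g\|_2\big(\|\sqrt w\,\Pi H\|_{L^2(Z)}+C\varepsilon^{1/8}\|g\|_2\big).$$
Summation over $j$ and Young's inequality finish the proof. ∎

### 3.3 The Lipschitz estimate, proof of Proposition 1.10

Constants may now also depend on $E,s$. Put $v=u-x$ and $\mathbf a(y,H)=DV(y,\mathrm{Id}+H)$. All balls lie in $2Q$ and have radius at most one.

We use [NS2, Proposition 3.5]; its hypothesis is verified for regular coefficients in the proof of Theorem 1.10 there. It provides $\kappa_0>0$ such that every $f\in H^1(B)$ satisfies
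$$\sup_{r\le1}\|\nabla f\|_{\underline L^2(rB)}\lesssim\|\nabla f\|_{\underline L^2(B)}+\sup_{r\le1}r^{-s}\|\operatorname{div}\mathbf a(\nabla f)\|_{\underline H^{-1}(rB)}\tag{3.6}$$
whenever the right-hand side is at most $\kappa_0$.

Let $v_B\in v+H_0^1(B)$ solve $\operatorname{div}\mathbf a(\nabla v_B)=0$, and set
$$b(B)=\big(\Phi(\nabla v)\mathbf 1_{\{|\nabla v|>\delta/2\}}\big)_B .$$

**Step 1.** We claim that
$$\|\nabla(v-v_B)\|^2_{\underline L^2(B)}\lesssim\|\operatorname{div}\mathbf a(\nabla v)\|^2_{\underline H^{-1}(B)}\lesssim b(B).\tag{3.7}$$
The first bound follows from monotonicity. For the second, let $t>b(B)$ and $\psi\in H_0^1(B)$ with $(|\nabla\psi|^2)_B=t$. Lipschitz truncation [DMS] gives $\psi'\in W_0^{1,\infty}(B)$ with $|\nabla\psi'|\le\delta/4$ such that $O=\{\psi\ne\psi'\}$ has measure $\lesssim t|B|$. In particular, $(|\nabla\psi'|^2)_B\lesssim t$. By minimality and (1.2),
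$$\big(V(y,\nabla u)\big)_B\le\big(U(y,\nabla u-\nabla\psi')\big)_B\le\big(V(y,\nabla u-\nabla\psi')\big)_B+Cb(B).$$
As $D^2V$ is bounded, $(\mathbf a(\nabla v):\nabla\psi')_B\lesssim t$. The same bound holds for $\psi-\psi'$ by Cauchy–Schwarz, since $(|\nabla v|^2\mathbf 1_O)_B\lesssim t$. Letting $t\downarrow b(B)$ proves (3.7).

**Step 2.** We claim that there is $\sigma>0$ such that $b(\frac14B)\lesssim b(B)^{1+\sigma}$ whenever $b(B)\le1$ and $\|\nabla v\|_{\underline L^2(B)}$ is small.

The energy estimate and (3.6), applied in smaller balls, give $|\nabla v_B|\le\delta/4$ in $\frac12B$. There $z=v-v_B$ is a local minimizer of $\int U_{\mathrm{Id}+\nabla v_B}(y,\nabla z)$, and this integrand is comparable to $\Phi(\nabla z)$ by (1.3). The Caccioppoli and Sobolev–Poincaré inequalities and Gehring's lemma give a reverse Hölder inequality for $\Phi(\nabla z)$, with any positive exponent on the right [G, Chapter 6]. Hence
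$$\|\Phi(\nabla z)\|_{\underline L^{1+\sigma}(\frac14B)}\lesssim\big(\Phi(\nabla z)^{2/p}\big)_{\frac12B}^{p/2}\lesssim\big(|\nabla z|^{4/p}+|\nabla z|^2\big)_B^{p/2}\lesssim b(B).$$
Where $|\nabla v|>\delta/2$, we have $|\nabla z|\ge|\nabla v|/2$, and so $\Phi(\nabla v)\lesssim\Phi(\nabla z)^{1+\sigma}$. The claim follows.

**Step 3. Iteration.**

Let $B_0$ be a ball of fixed radius centred in $Q$. Put $B_j=4^{-j}B_0$ and $\varepsilon^2=(\Phi(\nabla v))_{B_0}$. Suppose that $b(B_i)\le16^{-i}\varepsilon^2$ for $i\le j$, which is true for $j=0$.

Let $f=v_{B_j}$ in $B_j$ and $f=v$ elsewhere. By (3.7), $\|\operatorname{div}\mathbf a(\nabla f)\|_{\underline H^{-1}(rB_0)}\lesssim r\varepsilon$ for $r\ge4^{-j}$. For smaller $r$ this norm vanishes. If $\varepsilon$ is small, (3.6) and (3.7) therefore give $\|\nabla v\|_{\underline L^2(B_j)}\lesssim\varepsilon$, with a constant independent of $j$. Step 2 now yields
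$$b(B_{j+1})\le C\varepsilon^{2\sigma}b(B_j)\le b(B_j)/16.$$
This closes the induction. Lebesgue's differentiation theorem completes the proof. ∎

## 4 The checkerboard

In this section all constants are absolute, and $\lambda$ is small.

### 4.1 The material and the vertices

Let $\Psi$ be the convolution of $t_+$ with an even mollifier supported in $[-1,1]$. With $T=|F|^2/2$, define
$$W_0(F)=T-\det F+\frac{(T-1)^2}{4(T+1)},\qquad W_*(F)=W_0(F)+\langle F\rangle^2\,\Psi\Big(\frac{-\det F}{\lambda^2\langle F\rangle^2}\Big).$$
Then $W_0\simeq\operatorname{dist}^2(\cdot,SO(2))$ and $D^2(W_0+\det)\ge\frac14$. The function $(b,t)\mapsto b\Psi(t/b)$ is convex for $b>0$. It is nondecreasing in $b$ because $\Psi-t\Psi'\ge0$. So the last term of $W_*$ is polyconvex. It vanishes on a fixed neighbourhood of $SO(2)$, and $W_*$ has the properties required in Theorem 1.6. Moreover,
$$aW_*\ge(\det F)_-,\qquad W_*(F)\lesssim|F-\mathrm{Id}|^2\ \text{ if }\det F\ge0,\qquad|D^2W_*|+|D^3W_*|\le\lambda^{-C}.\tag{4.1}$$

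We rescale the cell to the torus $\mathbb T=\mathbb R^2/L\mathbb Z^2$, where $L=2^{n+2}$ is large depending on $\lambda$. It contains one stiff square, one soft square, and two vertices $z_i=Le_i/2$. In coordinates centred at $z_i$, the stiff phase consists locally of the quadrants $D^\pm=\{\pm x_i>|x_{3-i}|\}$. At each vertex we use:

- the annuli $A_k=B_{2^{k+1}}\setminus B_{2^k}$ for integers $k<n$, and radial cut-offs $\chi_k$ between $B_{2^k}$ and $B_{2^{k+1}}$;
- the function $\Theta$ of the angle that equals $\pm\frac12$ on $D^\pm$ and is affine in between;
- the vectors $c_k(v)$ and $J_k(v)$ defined by $(v)_{A_k\cap D^\pm}=c_k\pm\frac12J_k$.

Write $J^i(v)$ for $J_0(v)$ at $z_i$. This is the relative displacement of the two stiff corners. Put
$$\|f\|_{a,A}^2=\int_Aa|f|^2,\qquad[v]^2=\sum_i\|\nabla v\|^2_{a,B_4(z_i)},\qquad\mathcal E(v)=\int_{\mathbb T}aW_*(\mathrm{Id}+\nabla v).$$
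Poincaré's inequality on $A_k$ and on the stiff sectors gives
$$\lambda|J_k|+2^{-k}\|v-c_k-J_k\Theta\|_{a,A_k}\lesssim\|\nabla v\|_{a,A_k},\qquad|J_k-J_{k-1}|\lesssim\|\nabla v\|_{a,A_{k-1}\cup A_k}.\tag{4.2}$$
For $v\in H^1(\mathbb T)$ and $L\ge1/\lambda$ we have
$$\lambda^2\|\nabla v\|_2^2\lesssim\mathcal E(v),\qquad\lambda|J^i(v)|^2\lesssim[v]^2\lesssim\mathcal E(v).\tag{4.3}$$
The first bound follows from the uniform convexity of $W_0+\det$. The second follows from $|J_0|^2=\sum_{k\le0}(|J_k|^2-|J_{k-1}|^2)$, Cauchy–Schwarz and (4.2). For the third, geometric rigidity [FJM] gives a rotation $R$ with $\int|\mathrm{Id}+\nabla v-R|^2\lesssim\mathcal E(v)$ on the stiff square. The first bound then gives $L^2|R-\mathrm{Id}|^2\lesssim\lambda^{-2}\mathcal E(v)$, and it also controls the soft phase.

### 4.2 Linear fields that load the vertices

Let $\mathbb L=D^2W_0(\mathrm{Id})$ and $\mathcal B(\xi,v)=\int_{\mathbb T}a\,\mathbb L\nabla\xi:\nabla v$.

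**Lemma 4.1.** *There are a diagonal matrix $G_1$, a multiple $G_2$ of $e_1\otimes e_2+e_2\otimes e_1$, and fields $\xi_j\in G_jx+H^1(\mathbb T)$ such that $\|\nabla\xi_j\|_{L^3(\mathbb T)}\le\lambda^{-C}$, $\mathcal B(\xi_1,\xi_2)=0$, and*
$$\big|\mathcal B(\xi_1,v)-J^1(v)\cdot e_1\big|+\big|\mathcal B(\xi_2,v)-J^1(v)\cdot e_2-J^2(v)\cdot e_1\big|\lesssim[v]\qquad(v\in H^1(\mathbb T)).$$

*Proof.* Let $G$ be of either type. Let $\zeta$ minimize $\mathcal B(\zeta,\zeta)$ among the maps in $Gx+H^1(\mathbb T)$ that are constant on each disc $B_1(z_i)$. Put $\sigma=a\mathbb L\nabla\zeta$. Define the force at $z_i$ by $P^i=\int_{A_0}\sigma\nabla(\chi_0\Theta)$, and let $P=(P^1,P^2)$.

For $0\le k<n$, let $\epsilon_k$ be the sum of $\|\nabla\zeta\|^2_{a,A_k}$ over both vertices. Let $A_n$ be the complement of the two discs $B_{2^n}(z_i)$, $\epsilon_n=\|\nabla\zeta\|^2_{a,A_n}$, and $\epsilon_k=0$ for $k>n$. Define $\tilde\epsilon_k$ in the same way with integrand $\sigma:\nabla\zeta$. Finally, put $s_k=\sum_{0\le j\le k}\epsilon_j^{1/2}$.

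**Step 1.** We claim that, for all $k\ge0$,
$$\sum_{0\le j<k}\tilde\epsilon_j\lesssim\epsilon_k+\lambda s_k^2+|P|s_k.\tag{4.4}$$
For $k<n$, the map $\chi_k(\zeta-c_k-J_k\Theta)+\chi_0J_k\Theta$ is an admissible variation at each vertex. Hence
$$\int\chi_k\,\sigma:\nabla\zeta=-\int_{A_k}(\zeta-c_k-J_k\Theta)\cdot\sigma\nabla\chi_k+J_k\cdot\int\chi_k\,\sigma\nabla\Theta-J_k\cdot P^i .$$
By (4.2), the first term on the right is $O(\epsilon_k)$, and $|J_k|\lesssim s_k$ because $J_{-1}=0$. As $\nabla\Theta$ is supported in the soft phase, the last integral is $O(\lambda s_k)$.

For $k\ge n$ we bound the total energy. Choose $\Xi$, with $\Xi-Gx$ periodic, that equals $Gz$ on the stiff square centred at $z\in L\mathbb Z^2$, equals $(\frac12+\Theta)LGe_i$ in $B_{2^n}(z_i)$, and has gradient $O(|G|)$ in $A_n$. Subtracting $\chi_0\Theta\,LGe_i$ at each vertex makes it admissible. Therefore
$$\mathcal B(\zeta,\zeta)=\int\sigma:\nabla\Xi-\sum_iP^i\cdot LGe_i\lesssim L|G|(\lambda s_n+|P|).$$
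Now $LGe_i=\zeta(z_i)-\zeta(-z_i)$. Poincaré's inequality along the stiff sectors and across the centre of the stiff square gives $L|G|\lesssim s_n$. This proves (4.4).

**Step 2.** We claim that $\epsilon_k\lesssim2^{k/2}|P|^2$.

For $0<t\le\frac12$, let $S=\sum2^{-tk}\epsilon_k$. The weight $\max\{1,\operatorname{dist}(x,\text{vertices})\}^{-t}$ belongs to $A_2$, uniformly in $t$ and $L$. For $A_2$ weights, Korn's inequality bounds the gradient on a square by its symmetric part, provided the skew part has mean zero [DRS]. This is the case on both squares, because $G$ is invariant under a reflection that preserves the checkerboard. Hence $S\lesssim\sum2^{-tk}\tilde\epsilon_k$.

Young's convolution inequality gives $\sum2^{-tk}s_k^2\le C_tS$. Multiplying (4.4) by $2^{-tk}$ and summing, we obtain
$$S/t\le CS+C_t\big(\lambda S+|P|\sqrt S\big).$$
Fix $t$ small and then take $\lambda$ small. This gives $S\lesssim|P|^2$, and hence the claim.

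**Step 3. Conclusion.**

For $1\le k\le n$, cover $A_k$ by boundedly many discs of radius $c2^k$ whose doubles meet at most one straight interface. Tangential difference quotients and the equation bound $\zeta$ in $H^2$ on each side, with constants polynomial in $1/\lambda$. By Sobolev's inequality and scaling,
$$\|\nabla\zeta\|_{L^3(A_k)}\le\lambda^{-C}2^{-k/3}(\epsilon_{k-1}+\epsilon_k+\epsilon_{k+1})^{1/2}\lesssim\lambda^{-C}2^{-k/12}|P| .$$
Let $\xi$ arise from $\zeta$ by subtracting $\chi_1(\zeta-\zeta(z_i))$ at each vertex. Then $\|\nabla\xi\|_3\le\lambda^{-C}|P|$, and Poincaré's inequality gives $|\mathcal B(\xi-\zeta,v)|\lesssim|P|[v]$.

Subtracting $\chi_0(v-c_0(v))$ at each vertex turns $v$ into an admissible variation. Thus, by (4.2),
$$\mathcal B(\zeta,v)=\sum_i\int_{A_0}\sigma:\nabla\big(\chi_0(v-c_0(v))\big)=\sum_iP^i\cdot J^i(v)+O(|P|[v]).$$

For each type of $G$, the linear map $G\mapsto P$ is injective by Step 2. By reflection symmetry, $P^i$ is parallel to $e_i$ for diagonal $G$, and $P$ is a multiple of $(e_2,e_1)$ for the shear. So we can choose $G_1$ with $P=(e_1,0)$ and $G_2$ with $P=(e_2,e_1)$. The corresponding fields have opposite parity under $x_2\mapsto-x_2$, which gives $\mathcal B(\xi_1,\xi_2)=0$. ∎

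### 4.3 Slip at a vertex, proof of Theorem 1.6

Let $\tau=\lambda^K$, with a large absolute constant $K$. Put $\xi=\lambda\tau\xi_1$ and $F=\mathrm{Id}+\lambda\tau G_1$. Since $|G_1|\le L^{-2/3}\lambda^{-C}$, we have $F\to\mathrm{Id}$ as $L\to\infty$. It suffices to prove $W_{\rm hom}(F)<W^{(1)}(F)$ for small $\lambda$ and all $L\ge L_0(\lambda)$.

The one-cell problem for $F$ amounts to minimizing
$$\mathcal I(v)=\int_{\mathbb T}aW_*(\mathrm{Id}+\nabla\xi+\nabla v)-\tfrac12\mathcal B(\xi,\xi),\qquad v\in H^1(\mathbb T).$$

**Step 1. Reduction to a force at $z_1$.**

Let $\mathcal R(H)=W_*(\mathrm{Id}+H)-\frac12\mathbb LH:H$. By (4.1), $|D\mathcal R(H)|\le\lambda^{-C}\min\{|H|,|H|^2\}$. Hence
$$|D\mathcal R(X+Y)|\le\lambda^{-C}(|X|^2+|Y|^{4/3}).\tag{4.5}$$
We have
$$\mathcal I(v)=\mathcal E(v)+\mathcal B(\xi,v)+\int a\big(\mathcal R(\nabla\xi+\nabla v)-\mathcal R(\nabla v)\big).$$
By Hölder's inequality and (4.3), the last integral is at most $\lambda^{-C}(\tau^3+\tau\mathcal E(v)^{2/3})$ in modulus. For large $K$, Lemma 4.1 and Young's inequality give
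$$\big|\mathcal I(v)-\mathcal E(v)-\lambda\tau J^1(v)\cdot e_1\big|\lesssim\lambda^{1/2}\big(\mathcal E(v)+\lambda\tau^2\big).\tag{4.6}$$

**Step 2. A slipping competitor.**

In coordinates centred at $z_1$, let $b=(-1,2)$, $s=4x_1+3x_2$, $t=2x_1+x_2$ and $r=\sqrt{s^2+t^2}$. Then $b\cdot\nabla=2\partial_s$, and $\pm s\ge|t|$ on $D^\pm$. Define
$$f=\max\{-1,\min\{1,s/|t|\}\}\,(1-\lambda|\log r|)_+ .$$
For large $L$, $f$ is supported in $B_{2^n}$. The first factor is constant on each stiff quadrant, so $\int a|\nabla f|^2\lesssim\lambda$. Also $J^1(f)\ge1$. Finally, $\partial_sf\ge0$ for $r<1$, and $\partial_sf\ge-\lambda$ for $r>1$.

For $0<\gamma\le1$, the field $\gamma\tau fb$ thus satisfies $\det(\mathrm{Id}+\gamma\tau\,b\otimes\nabla f)=1+2\gamma\tau\partial_sf>0$. By (4.1) and (4.6),
$$\mathcal I(\gamma\tau fb)\le(C\gamma^2-\gamma+C\lambda^{1/2})\lambda\tau^2\le-c\lambda\tau^2$$
for a suitable absolute $\gamma$.

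From now on, let $v$ minimize $\mathcal I$. Then (4.6) and (4.3) imply
$$\mathcal E(v)\lesssim\lambda\tau^2,\qquad|J^1(v)|\lesssim\tau,\qquad J^1(v)\cdot e_1\le-c\tau.\tag{4.7}$$

**Step 3. The second vertex hardly moves.**

Choose $1\le k<n$ such that the annulus $A_k$ at $z_2$ carries at most the fraction $1/(n-1)$ of $\|\nabla v\|_2^2$. Let $\hat v=\chi_k(v-(v)_{A_k})$, centred at $z_2$. Outside $A_k$, one of $\nabla\hat v$ and $\nabla(v-\hat v)$ vanishes at each point. Hence
$$\mathcal E(\hat v)+\mathcal E(v-\hat v)\le\mathcal E(v)+\lambda^{-C}\tau^2/n .$$
Since $J^1(\hat v)=0$, the inequality $\mathcal I(v)\le\mathcal I(v-\hat v)$ and (4.6) give $\mathcal E(\hat v)\lesssim\lambda^{3/2}\tau^2$ for large $n$. By (4.3),
$$|J^2(v)|=|J^2(\hat v)|\lesssim\lambda^{1/4}\tau.\tag{4.8}$$

**Step 4. The first vertex slips.**

We claim that, for small $\lambda$,
$$|J^1(v)\cdot e_2|\ge\tfrac12|J^1(v)\cdot e_1|.\tag{4.9}$$
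Otherwise there is a sequence $\lambda\to0$, with $L\ge L_0(\lambda)$, along which $J^1(v)/\tau\to j$, where $j_1<0$ and $|j_2|\le|j_1|/2$.

Choose $k$ with $2^k\simeq\tau$. By (4.2), (4.3) and (4.7), at $z_1$ we have
$$|J_k-J_0|\lesssim|k|^{1/2}[v]\lesssim(\lambda|\log\lambda|)^{1/2}\tau=o(\tau).$$
Let $u(x)=x+\tau^{-1}\big(v(z_1+\tau x)-(v)_{A_k\cap D^-}\big)$. As $[v]=o(\tau)$, for every $R$,
$$u\to x\ \text{ in }H^1(D^-\cap B_R),\qquad u\to x+j\ \text{ in }H^1(D^+\cap B_R).$$
The open set $D^-\cap(D^++j)$ contains $j/2$. Take a smooth function $\omega\not\equiv0$ supported in it, with $0\le\omega\le1$.

As a self-map of the rescaled torus, $u$ has degree one, so $\int\omega(u)\det\nabla u=\int\omega$. This identity extends from smooth maps to $H^1$ by density. For large $R$, the two stiff sectors contribute $2\int\omega+o(1)$ to the left-hand side. Hence $\int(\det\nabla u)_-\ge\int\omega-o(1)$. But (4.1) and (4.7) give $\int(\det\nabla u)_-\le\tau^{-2}\mathcal E(v)\lesssim\lambda$, a contradiction.

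**Step 5. Conclusion.**

Let $\bar\sigma=\int_{\mathbb T}aDW_*(\mathrm{Id}+\nabla\xi+\nabla v)$. We test the Euler–Lagrange equation with $\xi_2-G_2x$ and use Lemma 4.1 and (4.5):
$$\begin{aligned}\bar\sigma:G_2&=\mathcal B(\xi_2,v)+\int aD\mathcal R(\nabla\xi+\nabla v):\nabla\xi_2\\&=J^1(v)\cdot e_2+J^2(v)\cdot e_1+O\big(\lambda^{1/2}\tau+\lambda^{-C}\tau^{4/3}\big).\end{aligned}$$
By (4.7)–(4.9), this is nonzero if $K$ is large and $\lambda$ is small. So $\bar\sigma:H<0$ for one of the matrices $H=\pm e_1\otimes e_2,\ \pm e_2\otimes e_1$.

Keeping the corrector fixed, we find $W^{(1)}(F+tH)<W^{(1)}(F)$ for small $t>0$. The reflection $x_2\mapsto-x_2$ preserves the composite and $F$, and reverses $H$. Thus $W^{(1)}(F-tH)=W^{(1)}(F+tH)$. Under quadratic growth, $W_{\rm hom}$ is the density of a $\Gamma$-limit [B, M], so it is rank-one convex. Therefore
$$W_{\rm hom}(F)\le\tfrac12W^{(1)}(F+tH)+\tfrac12W^{(1)}(F-tH)<W^{(1)}(F).\qquad∎$$

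## A Appendix: proof of Lemma 2.1

**Step 1. First derivative.** The difference $z=u_{F_1}-u_{F_0}$ solves $\operatorname{div}\mathbb A\nabla z=0$. Testing with its periodic part and using (2.1) gives, locally uniformly in $\mathcal O$,
$$\int_{Q_1}\Phi(\nabla z)\lesssim\int_{Q_1}w|\nabla z|^2\le C|F_1-F_0|^2 .$$
So $F\mapsto\nabla u_F$ is continuous in $L^p$, and $S(F)=\int_{Q_1}DU(y,\nabla u_F)$ is continuous. Using each corrector as a competitor for the other matrix shows that $DU^{(1)}=S$.

**Step 2. Second derivative.** Let $\mathbb A_F,w_F$ correspond to $F_0=F_1=F$, and let
$$\mathcal H=\{\psi\in H^1_{\rm per}(Q_1):\ (\psi)_{Q_1}=0,\ \nabla\psi\in L^2(w_F)\}.$$
By the $A_2$ property, mollifications converge in $\mathcal H$, so smooth functions are dense. By (2.1), the equation $\operatorname{div}\mathbb A_F(G+\nabla\psi)=0$ therefore has exactly one distributional solution $\psi_G\in\mathcal H$. Its energy is the infimum in (c).

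Let $F_0,F_1\to F$ with $(F_1-F_0)/|F_1-F_0|\to G$. Then $\mathbb A\to\mathbb A_F$ and $w\to w_F$ in measure, and hence in $L^2$ by the $L^{2d}$ bound. Every weak $L^2$ limit of $\nabla z/|F_1-F_0|$ lies in $L^2(w_F)$ and solves the limit equation, so it equals $G+\nabla\psi_G$. Consequently,
$$\frac{S(F_1)-S(F_0)}{|F_1-F_0|}\to\int_{Q_1}\mathbb A_F(G+\nabla\psi_G).$$
Thus $S$ is strictly differentiable at every point, and hence $C^1$. This proves (c).

**Step 3. Ellipticity.** As in [GMT], we test with long waves. For $b\in\mathbb Z^d\setminus\{0\}$ and smooth periodic $\psi$, insert
$$\tfrac k{2\pi}\sin(2\pi b\cdot x/k)\,a+\cos(2\pi b\cdot x/k)\,\psi$$
into (2.1). Its gradient is $\cos(2\pi b\cdot x/k)(a\otimes b+\nabla\psi)+O(1/k)$. Dividing by $k^d$ and letting $k\to\infty$ gives
$$\int_{Q_1}\mathbb A_F(a\otimes b+\nabla\psi):(a\otimes b+\nabla\psi)\ge c|a|^2|b|^2 .$$
This proves (d) for integer $b$. The general case follows by homogeneity and continuity. ∎
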